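\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SJ}{\mathcal J}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Complementing systems and tilings of cones]{Characterization of
complementing systems of free commutative monoids and of tilings of convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of subsets of a commutative monoid is called a $D$-system if its
direct sum is $D$. De Bruijn determined the $\Z_{\geq0}$-systems, and Rao, Yang
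and Zhang determined the $(\Z_{\geq0})^n$-systems with two members. We determine
the $D$-systems whenever $D$ is a free commutative monoid or a down-set of one,
with no restriction on the rank or on the number of members. For the whole
monoid they are in bijection with coloured weighted forests. In particular, we
classify the direct factors of the positive integers, which answers a question
of Mangerel. We also characterize the translational tilings of every proper
convex cone in $\R^n$ by a measurable, possibly unbounded, tile. Finally, we
show that de Bruijn's reduction fails for the lattice points of a certain
rational cone in $\R^7$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Write $\N=\Z_{\geq0}$. For a set $X$, let $M=\N^{(X)}$ be the free commutative
monoid with basis $X$. Its elements are the finite sums
$m=\sum_{x\in X}m_x x$ with $m_x\in\N$. We put $\supp m=\{x;\ m_x>0\}$ and
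$|m|=\sum m_x$. We write $u\le m$ if $m-u\in M$, and $u<m$ if moreover $u\ne m$.
A nonempty set $D\subset M$ is a \emph{down-set} if $u\in M$ and $u\le m\in D$
imply $u\in D$.

A family $(A_i)_{i\in I}$ of subsets of $M$, each containing $0$, is a
\emph{complementing system} of $D$, or a \emph{$D$-system}, if
$D=\bigoplus_{i\in I}A_i$. This means that the sums $\sum a_i$, with
$a_i\in A_i$ and only finitely many $a_i$ nonzero, are pairwise distinct and
make up $D$. A $D$-system with two members is a \emph{$D$-pair}.

For the group $\Z$ no description of such systems is known; see Swenson
\cite{Swenson} and Zabolotskii \cite{Zab}. For $\N$ there is a complete answer,
of which Nathanson \cite{Nath14} gives a detailed account.

\begin{pro}[de Bruijn \cite{deB}]\label{pro:deB}
A family $(A_i)_{i\in I}$ is an $\N$-system if and only if there are integers
$n_1,n_2,\ldots\geq2$ and a map $\kappa:\{1,2,\dots\}\to I$ such that
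$A_i=\bigoplus_{\kappa(k)=i}n_1\cdots n_{k-1}\{0,1,\dots,n_k-1\}$ for all $i$.
\end{pro}

In higher rank, Niven \cite{Niven} described the $\N^2$-pairs, following work
of Hansen \cite{Hansen}, and Nathanson \cite{Nath72} treated finite boxes. Rao,
Yang and Zhang \cite{RYZ} described the $\N^n$-pairs for every finite $n$. They
proved that a pair which is \emph{primitive}, that is, not a Cartesian product,
arises from an $\N$-pair by finitely many extensions, and they recorded these
extensions in a finite weighted tree.

The basic case of infinite rank is the multiplicative monoid of positive
integers, where $X$ is the set of primes. The members of an $M$-pair are then
called \emph{direct factors}. Saffari \cite{Saf} and Erd\H{o}s, Saffari and
Vaughan \cite{ESV} proved that direct factors have a natural density. Mangerel
\cite{Man} considered finite families of them, and asked for a classification
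of the direct factors \cite[Section 3]{Man}.

Our first aim is one theorem for all sets $X$ and $I$ and all down-sets $D$.

\subsection{Coloured forests}
Let $\gen{Y}$ denote the monoid generated by $Y$. If the elements of
$Y\subset M\setminus\{0\}$ have pairwise disjoint supports, then $\gen{Y}$ is
free with basis $Y$, and its own order agrees with that of $M$.

\begin{defi}\label{def:forest}
A \emph{weighted forest} over $X$ is a set $V$ of \emph{nodes}, with
$X\subset V\subset M\setminus\{0\}$, together with the following data. Each
$v\in V\setminus X$ has a finite set $O(v)\subset V$ of \emph{offspring}, the
sets $O(v)$ are pairwise disjoint, and each $w\in O(v)$ has an integer weight
$\alpha_w\geq1$, with
$$
v=\sum_{w\in O(v)}\alpha_w w,\qquad \sum_{w\in O(v)}\alpha_w\geq2 .
$$
The forest is \emph{$I$-coloured} by a map $\kappa:V\to I$ if, for each
$v\in V\setminus X$, all offspring of $v$ have one colour $\delta(v)$, and
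$\delta(v)\ne\kappa(v)$.
\end{defi}

We call $v$ the \emph{parent} of its offspring. A node without parent is a
\emph{root}. Let $R$ be the set of roots and $R_i$ the set of roots of colour
$i$. A component of the forest need not have a root. For $v\in V\setminus X$ set
$$
L_v=\Big\{\sum_{w\in O(v)}d_w w;\ d_w\in\N,\ \text{and $d_w<\alpha_w$ for at
least one }w\Big\}.
$$

\begin{thm}\label{thm:main}
Let $X$ and $I$ be arbitrary sets. A family $(A_i)_{i\in I}$ is an
$\N^{(X)}$-system if and only if there is an $I$-coloured forest over $X$ such
that
$$
A_i=\gen{R_i}\oplus\bigoplus_{\delta(v)=i}L_v\qquad(i\in I).
$$
The coloured forest is uniquely determined by the system.
\end{thm}

For down-sets only the contribution of the roots changes. Distinct roots have
disjoint supports (Section \ref{sec:forest}), so $\gen{R_i}$ is free. We may
assume $X\subset D$, since the other basis elements do not occur in $D$.

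\begin{thm}\label{thm:down}
Take an $I$-coloured forest over $X$ and, for each $i\in I$, a down-set $E_i$ of
$\gen{R_i}$ containing $R_i$. Then the sets
\begin{equation}\label{eq:generated}
A_i=E_i\oplus\bigoplus_{\delta(v)=i}L_v\qquad(i\in I)
\end{equation}
form a $D$-system for a down-set $D\supset X$. Conversely, every system of every
down-set $D\supset X$ has this form, for exactly one choice of the coloured
forest and of the sets $E_i$.
\end{thm}

\begin{remark}
If $\#X=1$, the forest is a chain and we recover Proposition \ref{pro:deB}.
Cartesian products of systems correspond to disjoint unions of forests. By
uniqueness, an $M$-system is therefore primitive exactly when its forest is
connected. If $X$ is finite and $\#I=2$, a connected forest has only finitely
many nodes with more than one offspring, so it consists of a chain and a finite
tree below it. These give the initial pair and the extensions of \cite{RYZ}.
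\end{remark}

The first corollary extends a theorem of Nathanson \cite{Nath13} from $\N$ to
every rank. A set with at least two elements is \emph{indecomposable} if it is
not the direct sum of two subsets of $M$ with at least two elements each.

\begin{cor}\label{cor:indec}
Every member of an $M$-system is a direct sum of indecomposable sets of the two
forms
$$
\{0,u,\dots,(p-1)u\},\qquad \N u\cup\N w,
$$
where $p$ is prime and $u,w$ are nonzero with disjoint supports.
\end{cor}

With $X$ the set of primes, Theorem \ref{thm:main} answers Mangerel's question.
It also gives a product formula behind the density theorems of
\cite{Saf,ESV,Man}.

\begin{cor}\label{cor:dirichlet}
Let $A$ be a direct factor of the positive integers, and let $\mathcal P$ be the
set of primes in $A$. Then
$$
\sum_{a\in A}a^{-s}=\Theta(s)\prod_{p\in\mathcal P}(1-p^{-s})^{-1}
\qquad(\operatorname{Re}s>1),
$$
where the Dirichlet series $\Theta$ converges absolutely and has no zero for
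$\operatorname{Re}s>1/2$. The natural density of $A$ is
$\Theta(1)\prod_{p\notin\mathcal P}(1-1/p)$.
\end{cor}

The number $1/2$ cannot be lowered, since $\Theta(s)=\zeta(2s)$ for the set of
squares.

\subsection{Convex cones}
A cone $C\subset\R^n$ is \emph{proper} if it is closed and convex, has nonempty
interior, and contains no line. For a Lebesgue measurable set $T$ and a
countable set $\SJ$, we say that $(T,\SJ)$ is a \emph{tiling} of $C$ if
$$
\sum_{t\in\SJ}1_T(x-t)=1_C(x)\quad\text{for almost every }x\in\R^n.
$$
Extending a one-dimensional result of Odlyzko \cite{Od}, Yang and Zhang
\cite{YZ} studied the case where $C$ is polyhedral and $T$ is compact. They
proved that $C$ must be simplicial. When $T$ is the closure of its interior,
they reduced the tiling to an $\N^n$-pair. (They also have a local version,
which we do not pursue.) We remove these hypotheses on $C$ and $T$.

Call $h,h'\in C$ \emph{disjoint} if $(h+C)\cap(h'+C)=h+h'+C$. In the orthant
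this means that their supports are disjoint. A set $H$ of pairwise disjoint
nonzero vectors of $C$ is linearly independent (Lemma \ref{lem:disjoint}), so
$\gen{H}\cong\N^k$ with $0\le k\le n$. Put
$L_H=C\setminus\bigcup_{h\in H}(h+C)$.

\begin{thm}\label{thm:cone}
Let $C$ be a proper cone. Then $(T,\SJ)$ is a tiling of $C$ if and only if there
are a vector $\tau$, a set $H$ of pairwise disjoint nonzero vectors of $C$, and
an $\gen{H}$-pair $(A,B)$ such that
$$
\SJ=\tau+B,\qquad T=-\tau+A+L_H\quad\text{up to a null set}.
$$
If $T$ has finite measure, then $C$ is simplicial and $T$ is, up to a null set,
a finite union of translates of a parallelepiped.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:cone} suggest a common generalization to
the lattice points of a rational cone. The first step of de Bruijn's method is
to confine one summand to a proper subgroup, and this is possible for every
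$\N^n$-pair (Remark \ref{rem:subgroup}). For general rational cones even this
step is impossible.

\begin{thm}\label{thm:seven}
There are a proper rational polyhedral cone $C\subset\R^7$ and sets
$A,B\subset C\cap\Z^7$ with $A\oplus B=C\cap\Z^7$ such that each of $A$ and $B$
generates the group $\Z^7$.
\end{thm}

We do not classify the pairs of $C\cap\Z^n$ for general $C$.

\begin{example}
Let $p_k$ be the $k$-th prime and $v_k=p_1\cdots p_k$. For $k\geq2$ put
$O(v_k)=\{v_{k-1},p_k\}$, with weights $1$, and colour these two nodes by the
parity of $k$. In multiplicative notation, $L_{v_k}$ consists of the powers of
$v_{k-1}$ and the powers of $p_k$. So
$$
L_6\cdot L_{210}\cdot L_{30030}\cdots\qquad\text{and}\qquad
L_{30}\cdot L_{2310}\cdot L_{510510}\cdots
$$
are complementary direct factors. The forest is connected and has no root. This
pair is not a Cartesian product of pairs of finite rank.
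\end{example}

\begin{example}
Let $C$ be the Lorentz cone in $\R^n$, $n\geq3$, and let $h,h'\in C$ be nonzero.
Choose a boundary vector $p$ parallel to neither. Then $p+h$ and $p+h'$ are
interior points, so some $y\notin C$ near $p$ has $y+h,y+h'\in C$. The point
$y+h+h'$ shows that $h$ and $h'$ are not disjoint. Hence in every tiling of $C$
the translation set lies on a line.
\end{example}

The sets $L_v$, the term ``germ'' and the use of trees are taken from
\cite{RYZ}, which builds on \cite{Niven}. Lemma \ref{lem:key} extends
\cite[Theorem 6.1]{RYZ}, and the double representation that ends its first step
goes back to \cite{deB}. We reach that double representation through the
inversion formula of Section \ref{sec:unique}. This needs no induction on the
dimension, so it applies in infinite rank, in down-sets and in cones. The proof
of Theorem \ref{thm:seven} adapts Szab\'o's device \cite{Szabo} of shifting
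three disjoint columns of a tiling.

Here is the plan. Section \ref{sec:unique} gives the inversion formula, and
Section \ref{sec:forest} constructs systems from forests. Sections
\ref{sec:key} and \ref{sec:reduction} reduce an arbitrary system. Theorems
\ref{thm:main} and \ref{thm:down} are proved in Section \ref{sec:proof}, and the
corollaries in Section \ref{sec:cor}. Sections \ref{sec:cone} and
\ref{sec:seven} contain the proofs of Theorems \ref{thm:cone} and
\ref{thm:seven}.

\section{\textbf{Uniqueness of the complement}}\label{sec:unique}

In this section $P$ is either $M$ or a proper cone $C$, and $u\le m$ means
$m-u\in P$. For a proper cone we fix a linear form $\ell$ with
$\ell(x)\geq\|x\|$ on $C$. Let $0\in B\subset P$. If $P=C$, assume that $B$ has
only finitely many points in each bounded set.

A \emph{word} is a finite, possibly empty, sequence of nonzero elements of $B$.
Only finitely many words have their sum below a given point or, if $P=C$, in a
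given bounded set. Let $\mu_B(s)$ be the number of words of even length with sum
$s$, minus the number of words of odd length with sum $s$. Expanding a geometric
series shows that $\mu_B$ is the convolution inverse of $1_B$. Define
$$
F_B(m)=\sum_{s\le m}\mu_B(s)\qquad(m\in P).
$$
Thus $F_B=1_P*\mu_B$, and
\begin{equation}\label{eq:F}
\sum_{b\in B,\ b\le m}F_B(m-b)=1\qquad(m\in P).
\end{equation}

\begin{lemma}\label{lem:F}
(i) If $A\subset P$ and $A\oplus B=D$ is a down-set of $P$, then $1_A=F_B$ on
$D$.

(ii) Let $0\in B'\subset B$. If no element of $B\setminus B'$ is $\le m$, then
$F_B(m)=F_{B'}(m)$. If $b$ is a minimal element of $B\setminus B'$, then
$F_B(b)=F_{B'}(b)-1$.

(iii) If $B$ lies in a submonoid $N$ of $P$, then $F_B(m)$ depends only on the
set $\{s\in N;\ s\le m\}$.
\end{lemma}

\begin{proof}
(i) For $m\in D$, the identity $1_A*1_B=1$ holds at every point of $P$ below
$m$. Convolve it with $\mu_B$.

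(ii) The number $F_B(m)$ is the signed count of the words with sum $\le m$. In
the first case no such word has an entry outside $B'$. In the second case the
only such word with an entry outside $B'$ is $(b)$.

(iii) The function $\mu_B$ is supported on $N$.
\end{proof}

\section{\textbf{Systems generated by forests}}\label{sec:forest}

Let $V$ be a weighted forest. Since $w<v$ for $w\in O(v)$, every node has
finitely many descendants. The \emph{height} of $x\in X$ is $0$, and the height
of any other node is one more than the largest height of its offspring.

By induction on the height, $x\in\supp v$ if and only if $v$ is $x$ or an
ancestor of $x$. The ancestors of $x$ form a chain. Hence distinct offspring of
one node have disjoint supports, and so do distinct roots. Put
$$
n_v(m)=\max\{k\in\N;\ kv\le m\}\qquad(v\in V,\ m\in M).
$$

\begin{lemma}\label{lem:digits}
We have
\begin{equation}\label{eq:digits}
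M=\gen{R}\oplus\bigoplus_{v\in V\setminus X}L_v,
\end{equation}
and the component of $m$ in $\gen{R}$ is $\rho(m)=\sum_{r\in R}n_r(m)r$.
\end{lemma}

\begin{proof}
A decomposition of $m$ is the same as a finitely supported map $d:V\to\N$ with
\begin{equation}\label{eq:d}
m=\sum_{v\in V}d_vv,\qquad
\min_{w\in O(v)}\lfloor d_w/\alpha_w\rfloor=0\quad(v\in V\setminus X).
\end{equation}
Consider the equations
$$
c_r=d_r\quad(r\in R),\qquad c_w=d_w+\alpha_wc_v\quad(w\in O(v)).
$$
For finitely supported $d$ they have exactly one finitely supported solution
$c$: it vanishes outside the finite set formed by the support of $d$ and its
descendants, and on this set it is computed downwards. We obtain a bijection
between the finitely supported maps $d:V\to\N$ and the finitely supported maps
$c:V\to\N$ such that $c_w\geq\alpha_wc_v$ for $w\in O(v)$.

Since $v=\sum_{w\in O(v)}\alpha_ww$, we have $\sum_vd_vv=\sum_{x\in X}c_xx$. So
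\eqref{eq:d} becomes
$$
c_x=m_x\quad(x\in X),\qquad
c_v=\min_{w\in O(v)}\lfloor c_w/\alpha_w\rfloor\quad(v\in V\setminus X).
$$
The offspring of $v$ have disjoint supports, so by induction on the height the
only solution is $c_v=n_v(m)$. It is finitely supported, because only finitely
many elements of $M$ lie below $m$.
\end{proof}

\begin{pro}\label{pro:generated}
The sets \eqref{eq:generated} form a $D$-system for the down-set
$D=\rho^{-1}(\bigoplus_iE_i)$. Moreover, $E_i=A_i\cap\gen{R}$, and
$v\in A_{\kappa(v)}$ for every node $v$. In particular, $X\subset D$.
\end{pro}

\begin{proof}
The directness of the sum and the formulas for $D$ and $E_i$ follow from Lemma
\ref{lem:digits}. The set $\bigoplus_iE_i$ is a down-set of $\gen{R}$ and $\rho$
preserves the order, so $D$ is a down-set. A root $r$ lies in $E_{\kappa(r)}$. A
node $w\in O(v)$ lies in $L_v$, because $\alpha_w\geq2$ or $v$ has another
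offspring; and $\delta(v)=\kappa(w)$.
\end{proof}

\section{\textbf{A key lemma}}\label{sec:key}

For a nonzero $g\in M$ with support $S$, put
$$
L_g=\{u\in\gen{S};\ u\not\geq g\},\qquad N_g=\N g\oplus\gen{X\setminus S}.
$$
For a node of height one this agrees with the earlier definition of $L_g$.
Subtracting $g$ as often as possible shows that $M=N_g\oplus L_g$. We call the
sets $z+L_g$, $z\in N_g$, the \emph{cells}. If $s,z\in N_g$ and $u\in L_g$, then
$s\le z+u$ if and only if $s\le z$. By Lemma \ref{lem:F}(iii),
\begin{equation}\label{eq:cell}
F_B\text{ is constant on each cell whenever }0\in B\subset N_g .
\end{equation}

\begin{lemma}\label{lem:key}
Let $(A,B)$ be a $D$-pair, where $D$ is a down-set of $M$, and let $g$ be a
minimal element of $B\setminus\{0\}$. Then
$$
B\subset N_g,\qquad A=(A\cap N_g)\oplus L_g .
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $B'=B\cap N_g$ is not all of $B$. Take a minimal
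$b\in B\setminus B'$, and write $b=z+u$ with $z\in N_g$ and $0\ne u\in L_g$.
Choose $x\in\supp u$; then $x\in\supp g$.

Since $A\cap B=\{0\}$, Lemma \ref{lem:F}(i) gives $F_B(b)=0$, and so
$F_{B'}(b)=1$ by Lemma \ref{lem:F}(ii). The point $b-x$ lies in $D$ and in the
same cell as $b$. By Lemma \ref{lem:F}(ii) and \eqref{eq:cell},
$$
F_B(b-x)=F_{B'}(b-x)=F_{B'}(b)=1 .
$$
Hence $b-x\in A$. Also $g-x\in A$, because $g-x\in D$ and no nonzero element of
$B$ lies below it. As $b\ne g$, the identity
$$
(b-x)+g=(g-x)+b
$$
contradicts the directness of $A\oplus B$. Therefore $B\subset N_g$.

\emph{Step 2.} By Lemma \ref{lem:F}(i) and \eqref{eq:cell}, if $A$ meets a cell
$z+L_g$, then $A$ contains all points of $D$ in that cell. In particular
$z\in A$. We show by induction on $|u|$ that $z+u\in A$ for all $u\in L_g$. If
$u\neq0$, pick $x\in\supp u$. Then $z+u-x\in A$, so
$$
z+u\le(z+u-x)+g\in D .
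$$
Thus $z+u\in D$, whence $z+u\in A$. So $A$ is a union of cells.
\end{proof}

\section{\textbf{Reduction of systems}}\label{sec:reduction}

Let $(A_i)_{i\in I}$ be a $D$-system, where $D\supset X$ is a down-set. Distinct
members meet only in $0$, and each $x\in X$ lies in exactly one member.

An element $g\in D$ with $|g|\geq2$ is a \emph{germ} if, for some $i$, we have
$g\notin A_i$ and $u\in A_i$ for all $u\in M$ with $u<g$. This index is the one
for which $\supp g\subset A_i$; we denote it by $\delta(g)$.

\begin{lemma}\label{lem:germ}
(i) Every germ $g$ lies in $A_j$ for some $j\ne\delta(g)$.

(ii) Let $g$ be a germ, $z\in N_g$, $u\in L_g$ and $j\in I$. Then $z+u\in A_j$
if and only if $z\in A_j$ and either $u=0$ or $j=\delta(g)$.

(iii) Distinct germs have disjoint supports.
\end{lemma}

\begin{proof}
Put $i=\delta(g)$ and $B=\bigoplus_{j\ne i}A_j$.

(i) In the decomposition $g=\sum a_j$ some $a_j$ with $j\ne i$ is nonzero. It is
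not in $A_i$, so it equals $g$.

(ii) By (i), $g$ is a minimal element of $B\setminus\{0\}$. Apply Lemma
\ref{lem:key} to the pair $(A_i,B)$.

(iii) Let $g'$ be a germ and $x\in\supp g\cap\supp g'$. Then $\delta(g')=i$, so
$g,g'\in B$ and $g-x,g'-x\in A_i$. The identity $(g-x)+g'=(g'-x)+g$ forces
$g=g'$.
\end{proof}

Let $G$ be the set of germs. Let $X'$ consist of $G$ and of those $x\in X$ which
lie in the support of no germ. By Lemma \ref{lem:germ}(iii), $M'=\gen{X'}$ is
free with basis $X'$, and
\begin{equation}\label{eq:M'}
M=M'\oplus\bigoplus_{g\in G}L_g .
\end{equation}
The set $D\cap M'$ is a down-set of $M'$ containing $X'$.

\begin{thm}\label{thm:reduction}
The family $(A_i\cap M')_{i\in I}$ is a $(D\cap M')$-system, and
\begin{equation}\label{eq:reduction}
A_i=(A_i\cap M')\oplus\bigoplus_{g\in G,\ \delta(g)=i}L_g\qquad(i\in I).
\end{equation}
\end{thm}

\begin{proof}
Write $m=z+\sum_gu_g$ according to \eqref{eq:M'}. For each germ $g$, the sum of
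$z$ and any of the terms $u_{g'}$ with $g'\ne g$ lies in $N_g$. So we can remove
the finitely many nonzero $u_g$ one at a time, using Lemma \ref{lem:germ}(ii).
We find that $m\in A_i$ if and only if $z\in A_i$ and $\delta(g)=i$ whenever
$u_g\ne0$. This is \eqref{eq:reduction}.

The sum of the sets $A_i\cap M'$ is direct and lies in $D\cap M'$. Conversely,
write $z\in D\cap M'$ as $\sum a_i$, and expand each $a_i$ by
\eqref{eq:reduction}. The uniqueness in \eqref{eq:M'} shows that all terms from
the sets $L_g$ vanish. Hence $a_i\in M'$ for all $i$.
\end{proof}

We call $(A_i\cap M')_{i\in I}$ the \emph{reduction} of the system.

\section{\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:down}}}
\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:down}}]
The first assertion is Proposition \ref{pro:generated}. For the converse, let
$(A_i)$ be a $D$-system, where $D\supset X$ is a down-set.

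\emph{The forest.} Start with $X_0=X$ and $M_0=M$, and iterate Theorem
\ref{thm:reduction}. We obtain free monoids $M_k=\gen{X_k}$, decreasing in $k$,
and systems $(A_i\cap M_k)_{i\in I}$. Let $G_k$ be the set of germs of the
$k$-th system, taken with respect to the basis $X_k$, and put
$$
V=X\cup G_0\cup G_1\cup\cdots .
$$
For $v\in G_k$, let $O(v)$ be the support of $v$ in the basis $X_k$, and let the
weights be the coordinates of $v$. Then the set $L_v$ used in the $k$-th
reduction is the set $L_v$ of the introduction.

An element of $X_k$ either belongs to $X_{k+1}$, or belongs to $O(v)$ for
exactly one $v\in G_k$. In the second case it lies in $L_v\setminus\{0\}$, so it
is outside $M_{k+1}$ and outside all later monoids. Since
$G_k\subset M_k\setminus X_k$, it follows that $G_k$ is disjoint from
$X_0\cup\dots\cup X_k$. It also follows that all the sets $O(v)$ are pairwise
disjoint. So $V$ is a weighted forest, and its roots are the elements which
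belong to $X_k$ for all large $k$.

Each node $v$ lies in exactly one $A_i$; put $\kappa(v)=i$. By the definition of
a germ, this is an $I$-colouring, and the two meanings of $\delta(v)$ agree.

\emph{The sets $E_i$.} Put $E_i=A_i\cap\gen{R}$. Write $m\in M$ as
$z+\sum_vu_v$ according to \eqref{eq:digits}. Choose $k$ so large that
$z\in M_k$ and that every $v$ with $u_v\ne0$ lies in $G_0\cup\dots\cup G_{k-1}$.
Applying \eqref{eq:reduction} $k$ times, we see that $m\in A_i$ if and only if
$z\in A_i$ and $\delta(v)=i$ whenever $u_v\ne0$. This proves
\eqref{eq:generated}. It remains to show that
\begin{equation}\label{eq:E}
E_i=D\cap\gen{R_i},
\end{equation}
for the right-hand side is a down-set of $\gen{R_i}$ containing $R_i$.

Suppose that $(D\cap\gen{R_i})\setminus A_i$ has a minimal element $g$. Since
$R_i\subset A_i$, it is a sum of at least two roots, counted with multiplicity.
Take $k$ such that these roots all lie in $X_k$. Every $u\in M_k$ with $u<g$
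lies in $D\cap\gen{R_i}$, hence in $A_i$. So $g\in G_k$, and these roots have a
parent, which is absurd. Therefore $D\cap\gen{R_i}\subset E_i$ for every $i$.

Conversely, write $m\in E_i$ as $\sum_jm_j$ with $m_j\in\gen{R_j}$. Each $m_j$
lies in $D$, hence in $A_j$ by what we have just shown. Since $m\in A_i$,
uniqueness of the decomposition gives $m=m_i$. This proves \eqref{eq:E}.

\emph{Uniqueness.} Let $(A_i)$ be given by \eqref{eq:generated} for some
coloured forest. We claim that the germs are exactly the nodes of height one.

Let $v$ have height one. Every $u<v$ lies in $L_v\subset A_{\delta(v)}$, while
$v\in A_{\kappa(v)}$ and $\kappa(v)\ne\delta(v)$. So $v$ is a germ.

Conversely, let $g$ be a germ and $i=\delta(g)$. Suppose that no node of height
one is $\le g$. Then no node outside $X$ is $\le g$, so the expansion
\eqref{eq:d} of $g$ involves only elements of $\supp g$. These all have colour
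$i$. Since $g\in D$, we get $\rho(g)\in E_i$ and then $g\in A_i$, a
contradiction. Hence $v\le g$ for some node $v$ of height one. As $v$ is a germ,
Lemma \ref{lem:germ}(iii) gives $v=g$. This proves the claim.

Now delete the offspring of all nodes of height one. What remains is a coloured
forest over $X'$ with the same roots, in which every positive height has dropped
by one. By \eqref{eq:M'}, this forest and the same sets $E_i$ generate the
reduction of $(A_i)$. By induction, the nodes of height $k+1$ are the elements
of $G_k$, and their offspring and weights are read off in the basis $X_k$. So
the weighted forest is determined by the system. By Proposition
\ref{pro:generated}, so are $\kappa$ and the sets $E_i$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
In Theorem \ref{thm:down} we have $D=\rho^{-1}(\bigoplus_iE_i)$. This is $M$ if
and only if $E_i=\gen{R_i}$ for every $i$.
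\end{proof}

\begin{remark}\label{rem:subgroup}
If $X\ne\emptyset$, then one member of every $M$-pair lies in a proper subgroup
of $\Z^{(X)}$. Indeed, if there is a germ $g$, then one member lies in $N_g$.
Otherwise $V=X$, and the members are $\gen{Y}$ and $\gen{X\setminus Y}$ for some
$Y\subset X$.
\end{remark}

\section{\textbf{Indecomposable summands and direct factors}}\label{sec:cor}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:indec}}]
For nonzero $u,w$ with disjoint supports put $\Gamma(u,w)=\N u\cup\N w$. Then
\begin{equation}\label{eq:hook}
\N u\oplus\N w=\Gamma(u,w)\oplus\N(u+w).
\end{equation}
Let $O(v)=\{w_1,\dots,w_k\}$ and $u_j=\alpha_{w_j}w_j$. Division with remainder,
followed by $k-1$ applications of \eqref{eq:hook}, gives
$\gen{O(v)}=L\oplus\N v$, where
$$
L=\bigoplus_{j=1}^k\{0,1,\dots,\alpha_{w_j}-1\}w_j\ \oplus\
\bigoplus_{j=2}^k\Gamma(u_1+\dots+u_{j-1},u_j).
$$
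Hence $L=\gen{O(v)}\setminus(v+\gen{O(v)})=L_v$. A progression of composite
length is a direct sum of progressions of prime length, and
$\N r=\bigoplus_{j\geq0}\{0,2^jr\}$. Theorem \ref{thm:main} now gives the
required decomposition.

A set of prime cardinality is indecomposable. Suppose that
$\Gamma(u,w)=A'\oplus A''$ with $\#A',\#A''\geq2$. Both sets contain $0$, so
both lie in $\Gamma(u,w)$. Any nonzero $a'\in A'$ and $a''\in A''$ lie on the
same ray, since their sum is in $\Gamma(u,w)$. So $A'+A''$ lies on a single ray,
a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:dirichlet}}]
Let $X$ be the set of primes, and let $A=A_i$ as in Theorem \ref{thm:main}. In
multiplicative notation,
$$
\sum_{m\in L_v}m^{-s}=(1-v^{-s})\prod_{w\in O(v)}(1-w^{-s})^{-1}.
$$
Each node of colour $i$ is a root or an offspring of exactly one $v$ with
$\delta(v)=i$. Therefore the stated formula holds with
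\begin{equation}\label{eq:Theta}
\Theta(s)=\prod_{v\in V\setminus X,\ \delta(v)=i}(1-v^{-s})
\prod_{v\in V\setminus X,\ \kappa(v)=i}(1-v^{-s})^{-1}.
\end{equation}
The nodes in $V\setminus X$ with least prime factor $p$ are ancestors of $p$.
They form a chain under divisibility, and each is at least $p^2$. Thus for
$\sigma>1/2$,
$$
\sum_{v\in V\setminus X}v^{-\sigma}\le(1-2^{-\sigma})^{-1}\sum_pp^{-2\sigma}
<\infty .
$$
So \eqref{eq:Theta} expands into a Dirichlet series $\sum\theta(d)d^{-s}$ which
converges absolutely and does not vanish for $\operatorname{Re}s>1/2$.

Let $S(x)$ count the positive integers up to $x$ with all prime factors in
$\mathcal P$. By the sieve of Eratosthenes,
$S(x)/x\to\prod_{p\notin\mathcal P}(1-1/p)$. Since
$\#(A\cap[1,x])=\sum_d\theta(d)S(x/d)$ and $\sum_d|\theta(d)|/d<\infty$, the
density formula follows by dominated convergence.
\end{proof}

\section{\textbf{Tilings of convex cones}}\label{sec:cone}

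Fix a proper cone $C$, with the order $\le$ and the form $\ell$ of Section
\ref{sec:unique}. Two vectors $h,h'\in C$ are disjoint if and only if
$x\geq h$ and $x\geq h'$ together imply $x\geq h+h'$.

\begin{lemma}\label{lem:disjoint}
Let $h_1,\dots,h_k\in C$ be nonzero and pairwise disjoint, and put
$H=\{h_1,\dots,h_k\}$.

(i) A real combination $\sum c_ih_i$ lies in $C$ only if all $c_i\geq0$. In
particular, the $h_i$ are linearly independent.

(ii) We have $C=\gen{H}\oplus L_H$. If $s,z\in\gen{H}$ and $u\in L_H$, then
$s\le z+u$ if and only if $s\le z$.
\end{lemma}

\begin{proof}
If $h$ is disjoint from $h'$ and from $h''$, then it is disjoint from $h'+h''$.
Indeed, let $x\geq h$ and $x\geq h'+h''$. Then $x\geq h+h'$, so $x-h'\geq h$ and
$x-h'\geq h''$, whence $x-h'\geq h+h''$. Consequently, two elements of $\gen{H}$
which involve no common $h_i$ are disjoint.

(i) If $c_1<0$, say, then $h_1\le w$, where $w=K(h_2+\dots+h_k)$ and $K$ is a
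large integer. Disjointness gives $h_1+w\le w$. So $-h_1\in C$, which is
impossible.

(ii) For $x\in C$ let $n_i$ be the largest integer with $n_ih_i\le x$; it exists
because $\ell(h_i)>0$. By disjointness, $q=\sum n_ih_i\le x$. So $q$ is the
greatest element of $\gen{H}$ below $x$. For $z\in\gen{H}$, we have $x-z\in L_H$
if and only if $z\le x$ and $z+h_i\not\le x$ for all $i$, that is, if and only
if $z=q$. Both assertions follow.
\end{proof}

The next lemma removes the null sets from the problem.

\begin{lemma}\label{lem:exact}
Let $(T,\SJ)$ be a tiling of $C$. After replacing it by $(T+\tau,\SJ-\tau)$ for
a suitable $\tau$ and changing $T$ on a null set, the following holds. The set
$\SJ$ has finitely many points in each bounded set, $0\in\SJ\subset C$,
$0\in T\subset C$, $1_T=F_\SJ$ on $C$, and $T\oplus\SJ=C$.
\end{lemma}

\begin{proof}
The set $T$ has a bounded subset of positive measure, whose translates by $\SJ$
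are almost disjoint. So $\SJ$ has finitely many points in each bounded set.

Let $K$ be the set of points all of whose neighbourhoods meet $T$ in positive
measure. Then $K$ is closed, $T\setminus K$ is null, and $K+\SJ\subset C$. Thus
each of $K$ and $\SJ$ lies in a translate of $C$, and a bounded set meets only
finitely many of the sets $K+t$, $t\in\SJ$. So $K+\SJ$ is closed. It has full
measure in $C$, hence it equals $C$. In particular $-\tau\in K$ for some
$\tau\in\SJ$. After translating we have $0\in K\cap\SJ$, and so
$K,\SJ\subset C$. We may then assume $T\subset C$.

Convolving the tiling equation with $\mu_\SJ$ gives
$$
1_T=\sum_s\mu_\SJ(s)1_{s+C}\quad\text{almost everywhere}.
$$
The sum on the right is locally finite, and it equals $F_\SJ$ on $C$. Fix
$x\in C$. If $x\in s+C$, then $x+C\subset s+C$. Otherwise the closed set $s+C$
misses a neighbourhood of $x$. Hence $F_\SJ$ is constant on the intersection of
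$x+C$ with a small ball about $x$. This intersection has positive measure, so
$F_\SJ(x)\in\{0,1\}$.

Replace $T$ by $\{x\in C;\ F_\SJ(x)=1\}$. Then $0\in T$, and \eqref{eq:F} says
that $T\oplus\SJ=C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cone}}]
The sufficiency follows from Lemma \ref{lem:disjoint}(ii). For the necessity,
let $(T,\SJ)$ be as in Lemma \ref{lem:exact}. List $\SJ$ as $t_0=0,t_1,\dots$
with $\ell(t_m)$ nondecreasing. Then $t_j\le t_m$ implies $j\le m$. Say that
$t\in\SJ$ \emph{witnesses} $h\in C$ if
$$
y\notin C\text{ and }h+y\in C\quad\Longrightarrow\quad
t+\varepsilon y\in T\text{ for all small }\varepsilon>0 .
$$
We construct sets $\emptyset=H_0\subset H_1\subset\cdots$ of pairwise disjoint
nonzero vectors of $C$ such that $t_0,\dots,t_m\in\gen{H_m}$, and each element
of $H_m$ is witnessed by some $t_j$ with $j\le m$.

Suppose that $H=H_{m-1}$ has been found. Write $t_m=z+u$ with $z\in\gen{H}$ and
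$u\in L_H$. If $u=0$, put $H_m=H$. Assume now that $u\ne0$.

\emph{Claim 1. The point $t_m$ witnesses $u$.} Put $B'=\{t_0,\dots,t_{m-1}\}$.
Since $t_m\notin T$, Lemma \ref{lem:F}(ii) gives $F_{B'}(t_m)=1$. Let
$y\notin C$ and $u+y\in C$. For small $\varepsilon>0$, the point
$u+\varepsilon y$ lies in $C$ by convexity, and it avoids the closed sets $h+C$,
$h\in H$. So it lies in $L_H$. By Lemmas \ref{lem:F}(iii) and
\ref{lem:disjoint}(ii),
$$
F_{B'}(t_m+\varepsilon y)=F_{B'}(t_m)=1 .
$$
We have $t_m+\varepsilon y\notin t_m+C$, because $y\notin C$. The closed sets
$t_j+C$, $j>m$, form a locally finite family and miss $t_m$, so they also miss
$t_m+\varepsilon y$ for small $\varepsilon$. By Lemma \ref{lem:F}(ii),
$F_\SJ(t_m+\varepsilon y)=1$. This proves Claim 1.

\emph{Claim 2. The vector $u$ is disjoint from each $h\in H$.} Otherwise there
is $x$ with $x\geq u$, $x\geq h$ and $y=x-u-h\notin C$. Then $u+y\in C$ and
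$h+y\in C$. Let $t_j$, $j<m$, witness $h$. For small $\varepsilon>0$, both
$t_m+\varepsilon y$ and $t_j+\varepsilon y$ lie in $T$, and
$$
(t_m+\varepsilon y)+t_j=(t_j+\varepsilon y)+t_m .
$$
This contradicts the directness of $T\oplus\SJ$, and proves Claim 2.

So we may put $H_m=H\cup\{u\}$. By Lemma \ref{lem:disjoint}(i), the union of all
the sets $H_m$ has $k\le n$ elements. From now on let $H$ denote this union.
Then $\SJ\subset\gen{H}$, so $F_\SJ$ is constant on each set $z+L_H$,
$z\in\gen{H}$. Therefore $T=A\oplus L_H$ with $A=T\cap\gen{H}$. Comparing
$$
A\oplus\SJ\oplus L_H=C=\gen{H}\oplus L_H,
$$
we see that $(A,\SJ)$ is an $\gen{H}$-pair.

Finally, let $T$ have finite measure. Then so has $L_H$. The set
$C\cap\{\ell\le r\}$ has measure $cr^n$ with $c>0$, and for large $r$ it is
covered by $O(r^k)$ translates of $L_H$. So $k=n$. By Lemma
\ref{lem:disjoint}(i), $C$ is the simplicial cone spanned by $H$, and $L_H$ is
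the half-open parallelepiped spanned by $H$. Hence $A$ is finite.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:seven}}}\label{sec:seven}

Indices are taken modulo $3$, and $e_1,e_2,e_3$ is the standard basis of $\Z^3$.
Put $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. For $y\in\Z^3$ define
$y^+,\beta(y)\in\Z^3$ and $\sigma(y)\in\N$ by
$$
(y^+)_i=y_i^+,\qquad \beta(y)_i=\min(y_{i+1}^+,y_{i+2}^-),\qquad
\sigma(y)=y_1^++y_2^++y_3^+ .
$$
The two sets are
$$
A=\{(x,x^+,\sigma(x)+k);\ x\in\Z^3,\ k\in\N\},\qquad
B=\{(\beta(y),y,\sigma(y));\ y\in\Z^3\}.
$$

\begin{lemma}\label{lem:shift}
The map $\Phi(x,y)=(x+\beta(y),\,x^++y)$ is a bijection of $\Z^3\times\Z^3$.
\end{lemma}

\begin{proof}
The map $\Phi_0(x,y)=(x,x^++y)$ is a bijection. The three sets
$W_i=\{y;\ y_{i+1}>0>y_{i+2}\}$ are pairwise disjoint, and $\beta=0$ outside
their union. Each $W_i$ is a disjoint union of lines $\lambda=y^0+\Z e_i$. On
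such a line $\beta$ is a constant multiple of $e_i$, and
$$
\Phi_0(\Z^3\times\lambda)=\{(p,q);\ q_j-p_j^+=y^0_j\text{ for }j\ne i\}
$$
is invariant under translation by $(e_i,0)$. So $\Phi$ maps $\Z^3\times\lambda$
bijectively onto this same set. Elsewhere $\Phi=\Phi_0$.
\end{proof}

Let $Q$ be the set of pairs $(s,r)\in\{0,1\}^3\times\{0,1\}^3$ such that, for
each $i$,
$$
s_i+r_i\le1,\qquad\text{and}\qquad s_i=0\ \text{ if }\ r=e_{i+1}.
$$
Define $\psi(p,q)=\max_{(s,r)\in Q}(s\cdot p+r\cdot q)$.

\begin{lemma}\label{lem:psi}
For all $x,y\in\Z^3$ we have $\psi(\Phi(x,y))=\sigma(x)+\sigma(y)$.
\end{lemma}

\begin{proof}
The quantity to be maximized over $Q$ is $\Sigma_1+\Sigma_2$, where
$$
\Sigma_1=\sum_i(s_ix_i+r_ix_i^+),\qquad \Sigma_2=s\cdot\beta(y)+r\cdot y .
$$
We have $\Sigma_1\le\sigma(x)$, with equality if
\begin{equation}\label{eq:s}
s_i=1-r_i\ \text{ when }x_i>0,\qquad s_i=0\ \text{ when }x_i\le0 .
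\end{equation}
So it suffices to prove that $\Sigma_2\le\sigma(y)$ on $Q$, with equality at
some point of $Q$ satisfying \eqref{eq:s}.

If the $y_i$ are all positive or all negative, then $\beta(y)=0$. The inequality
is clear, and we take $r=(1,1,1)$ or $r=0$, respectively.

Otherwise, by cyclic symmetry, we may assume $y_2\geq0\geq y_3$. Then
$\beta(y)=be_1$ with $b=\min(y_2,-y_3)$, and
$$
\Sigma_2=r_1y_1+(s_1b+r_2y_2+r_3y_3),\qquad\sigma(y)=y_1^++y_2 .
$$
The expression in parentheses is at most $y_2$. This is clear if $s_1=0$ or
$r_2=0$. If $s_1=r_2=1$, then $r_1=0$ and $r\ne e_2$, so $r_3=1$, and we use
$b+y_3\le0$.

To get equality, let $r_1=1$ if $y_1>0$ and $r_1=0$ otherwise, and define $s_1$
by \eqref{eq:s}. If $s_1=0$, take $(r_2,r_3)=(1,0)$. If $s_1=1$, take
$(r_2,r_3)=(0,0)$ when $b=y_2$, and $(r_2,r_3)=(1,1)$ otherwise. Define $s_2$
and $s_3$ by \eqref{eq:s}. In all these cases, $r$ can be a basis vector only if
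$r=e_2$ and $s_1=0$. So $(s,r)\in Q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:seven}}]
Let
$$
C=\{(p,q,h)\in\R^3\times\R^3\times\R;\ h\geq\psi(p,q)\}.
$$
This is a rational polyhedral cone with $(0,0,1)$ in its interior. It contains
no line, since $Q$ contains $(0,0)$ and all $(e_i,0)$ and $(0,e_i)$. By Lemmas
\ref{lem:shift} and \ref{lem:psi}, the map
$$
(x,y,k)\longmapsto(\Phi(x,y),\,\sigma(x)+\sigma(y)+k)
$$
is a bijection from $\Z^3\times\Z^3\times\N$ onto $C\cap\Z^7$. This says that
$A\oplus B=C\cap\Z^7$. Both sets contain $0$, so both lie in $C$.

For each $i$, the set $A$ contains
$$
(0,0,1),\qquad(-e_i,0,0),\qquad(e_i,e_i,1),
$$
and the set $B$ contains
$$
(0,-e_i,0),\qquad(0,e_i,1),\qquad(e_i,e_{i+1}-e_{i+2},1).
$$
Each of these two lists generates $\Z^7$.
\end{proof}

\end{document}
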